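\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Adv}{Adv}
\DeclareMathOperator{\avg}{avg}

\title{The Largest Quantum Advantage in Local Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under local differential privacy, a user with classical data may release a quantum state instead of a random symbol, and the analyst may measure all the released states jointly. This is known to improve error exponents in hypothesis testing, so far by factors below two. We determine how large the improvement can be in the non-interactive model. Over all testing problems, the largest ratio of the optimal quantum exponent to the optimal classical exponent is $\Theta(e^{2\eps}/(1+\eps))$ for every privacy level $\eps$, and it converges to $\pi$ as $\eps\to0$. The upper bound follows from a simulation theorem. For every quantum mechanism there is a classical staircase mechanism, at the same privacy level, with which $\lceil\Gamma(\eps)n\rceil$ users reproduce the mean of any joint measurement on $n$ quantum users with no larger covariance. The factor $\Gamma(\eps)$ is explicit and does not depend on the alphabet, the dimension or $n$. Hence, at a fixed privacy level, quantum messages save at most a constant factor in the number of users for any estimation problem with quadratic loss and any composite testing problem.
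\end{abstract}

\section{Introduction}

Local privacy is statistically expensive. When users randomize their own data, the analyst needs many more of them to reach a given accuracy, and for the basic inference problems the best classical randomizers are already known. One remaining possibility is to change the kind of message that is sent. Quantum messages give exponential savings for some communication problems \cite{BCWW01}, and recent work shows that they also help under local privacy \cite{Yos25,NPBL25,Yos26}.

These results concern particular problems, and they leave open how large the gain can be. Is it always a small constant? Can it grow with the alphabet, or with the number of users whose states are measured together? This paper answers these questions.

\subsection{Quantum local differential privacy}

Each of $n$ users holds an independent sample from a distribution $P$ on a finite alphabet $\cX$. Fix $\eps>0$ and write $\lambda=e^\eps$ throughout. A \emph{quantum mechanism} is a family $\rho=(\rho_x)_{x\in\cX}$ of density matrices, of any finite dimension, such that
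\begin{equation}\label{eq:qldp}
\rho_x\preceq\lambda\rho_{x'}\qquad\text{for all }x,x'\in\cX .
\end{equation}
Equivalently, the outcome of every measurement of $\rho_x$ is $\eps$-locally differentially private. A user with data $x$ releases $\rho_x$. All users apply the same mechanism and there is no interaction, so the analyst receives $\rho_P^{\otimes n}$, where $\rho_P=\sum_xP(x)\rho_x$. The analyst may perform any joint measurement on this state.

A \emph{classical mechanism} is the special case of diagonal matrices. It is a channel $Q$ with $Q(y|x)\le\lambda Q(y|x')$ for all $x,x',y$. We write $Q_y$ for the function $Q(y|\cdot)$ and $QP$ for the output distribution, and we discard outputs with $Q_y=0$. Every mechanism in this paper has privacy level $\eps$.

\subsection{Measuring the quantum advantage}

A \emph{testing problem} consists of an alphabet and distinct distributions $P_1,\dots,P_K$ on it, with $K\ge2$. The analyst must decide which of them generated the data. Let $\mathrm{err}_n(\rho)$ be the least average error probability with $n$ users. By a theorem of Li \cite{Li16}, which includes the classical case,
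\begin{equation}\label{eq:li}
\cE(\rho):=\lim_{n\to\infty}-\frac1n\log\mathrm{err}_n(\rho)=\min_{i\ne j}C(\rho_{P_i},\rho_{P_j}),
\end{equation}
where $C(\sigma,\tau)=-\log\min_{0\le s\le1}\tr\sigma^s\tau^{1-s}$ is the Chernoff information. Let $\cE_{\rm q}$ and $\cE_{\rm c}$ be the suprema of $\cE$ over quantum and classical mechanisms. Both are positive and finite. Their ratio is the factor by which quantum messages reduce the number of users needed for a small error probability. Our object of study is
\[
\Adv(\eps)=\sup_{\text{testing problems}}\frac{\cE_{\rm q}}{\cE_{\rm c}}\ \ge\ 1 .
\]

\subsection{Our contributions}

We prove that
\[
\lim_{\eps\to0}\Adv(\eps)=\pi,
\qquad
\Adv(\eps)=\Theta\Big(\frac{e^{2\eps}}{1+\eps}\Big)\quad\text{uniformly over }\eps>0 .
\]
Thus the advantage is bounded by a function of the privacy level alone, and this function is exponentially large when privacy is low. The upper bound is a consequence of Theorem~\ref{thm:sim}, which holds at every sample size and also covers estimation and composite testing. The matching constructions are given in Theorems~\ref{thm:high} and~\ref{thm:low}.

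Both directions use the staircase structure found by Kairouz, Oh and Viswanath \cite{KOV16}. They showed that a sum of sublinear functions of the columns of $Q$ is maximized by columns that take two values in ratio $\lambda$, which turns mechanism design into a linear program. Our simulator is a feasible point of this program, built from the geometry of the quantum states. Our bounds on all classical mechanisms are feasible points of its dual. The same Gaussian constant appears on both sides.

\subsection{Related work}

Yoshida and Hayashi \cite{YH20} showed that quantum mechanisms give no advantage for binary data. Yoshida \cite{Yos25} showed that this fails for three or more symbols, and Nam, Park, Bae and Lee \cite{NPBL25} exhibited an advantage in hypothesis testing. The closest work is that of Yoshida \cite{Yos26}, who finds the optimal mechanisms as $\eps\to0$ for the Holevo information and for the error exponents of a symmetric family of tests. The resulting ratios lie between $3/2$ and $2$. To our knowledge no ratio above $2$ was known at any privacy level, and neither was an upper bound valid for all testing problems. A different line of work privatizes quantum \emph{inputs}; see \cite{HRF23,NBL26}.

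Several ingredients of our proofs are borrowed. The randomizer inside our simulator is the Gaussian version \cite{AFT22} of the cap mechanism of \cite{BDFKR18}, which extends a mechanism of Duchi, Jordan and Wainwright \cite{DJW13}. Embedding the data in Euclidean space and then privatizing a vector is the factorization approach of Edmonds, Nikolov and Ullman \cite{ENU20}. Unbiased matrix estimates combined through U-statistics are used in classical shadow tomography \cite{HKP20}. What we add is a variance bound, relative to the quantum variance, that is free of the dimension, holds at all input distributions simultaneously, and extends to joint measurements. Our high privacy example combines Tsirelson's encoding of vectors by anticommuting matrices \cite{Tsi87} with the Gaussian example for the constant $\pi/2$ in the little Grothendieck inequality \cite{AN06}. Its remaining factor $2$ comes from keeping all pairs of states far apart, as in \cite{Yos26}.

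\subsection{Organization}

Section~\ref{sec:main} states the simulation theorem and the dual certificate. Section~\ref{sec:hyp} treats hypothesis testing, and Section~\ref{sec:est} treats estimation and composite testing. Section~\ref{sec:disc} discusses what remains open. The main proofs are in Sections~\ref{sec:pfsim} and~\ref{sec:pfhyp}.

\section{Main Results}\label{sec:main}

For $T\subseteq\cX$, the \emph{staircase pattern} $s_T$ is the function $1+(\lambda-1)\ind_T$ on $\cX$. Following \cite{KOV16}, a \emph{staircase mechanism} is a classical mechanism whose outputs are sets $T$, with $Q(T|x)=\theta_Ts_T(x)$ for some weights $\theta_T\ge0$.

Let $\xi$ be a standard Gaussian variable with density $\varphi$, and let $m=m(\eps)>0$ be the unique solution of
\begin{equation}\label{eq:m}
m=(\lambda-1)\,\E(\xi-m)_+ .
\end{equation}
Define
\begin{equation}\label{eq:gamma}
\Gamma(\eps)=(\lambda-1)^2\Big(\frac{\min\{\lambda,2\}}{2m^2}+\frac1\lambda\Big).
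\end{equation}
Equation \eqref{eq:m} gives $m\le(\lambda-1)/\sqrt{2\pi}$, and the ratio of the two sides tends to one as $\eps\to0$. Since $\E(\xi-t)_+\sim\varphi(t)/t^2$ for large $t$, it also gives $m^2\sim2\eps$ as $\eps\to\infty$. Hence $\Gamma$ is a continuous function with
\begin{equation}\label{eq:asym}
\Gamma\ge\pi,\qquad \lim_{\eps\to0}\Gamma(\eps)=\pi,\qquad \Gamma(\eps)\sim\frac{e^{2\eps}}{2\eps}\ \text{ as }\eps\to\infty .
\end{equation}

\subsection{Simulation by staircase mechanisms}

\begin{theorem}\label{thm:sim}
For every quantum mechanism $\rho$ there is a staircase mechanism $Q$ with the following property. Let $Z$ be the outcome of any joint measurement on $n$ released states, taking values in a Euclidean space and having finite second moments. For every integer $N\ge\Gamma(\eps)n$ there is a function $Z'$ of the messages of $N$ users of $Q$ such that, for all distributions $P$ on $\cX$,
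\[
\E_PZ'=\E_PZ\qquad\text{and}\qquad\Cov_P(Z')\preceq\Cov_P(Z).
\]
\end{theorem}

The mechanism $Q$ does not depend on $n$, on the measurement or on $P$. The theorem does not say that $\rho_x$ can be prepared from the classical message. The analyst instead computes an unbiased estimate of $\rho_x$ that need not be positive semidefinite, and evaluates the measurement on tensor products of such estimates.

\subsection{A dual certificate for classical mechanisms}

To show that $\Gamma$ cannot be improved we must control all classical mechanisms at once. Part (a) of the next lemma is weak duality for the linear program of \cite{KOV16}, with a dual vector proportional to a distribution $U$. Part (b) is used to check dual feasibility. A function is \emph{sublinear} if it is convex and positively homogeneous.

\begin{lemma}\label{lem:dual}
Let $U$ be a distribution on $\cX$, and put $f_T=s_T/\E_Us_T$.
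\begin{itemize}
\item[(a)] If $\mu$ is sublinear on the positive functions on $\cX$ and $\mu(f_T)\le J$ for all $T$, then $\sum_y\mu(Q_y)\le J$ for every classical mechanism $Q$.
\item[(b)] Let $F$ be a vector-valued function on $\cX$ with $\E_UF=0$, and let $\eta\ge0$. If
\begin{equation}\label{eq:gausslike}
\E_U(\langle w,F\rangle-m)_+\le\E(\xi-m)_++\eta\qquad\text{for all unit vectors }w,
\end{equation}
then $|\E_U[f_TF]|\le m+\lambda\eta$ for all $T$.
\end{itemize}
\end{lemma}

\section{Hypothesis Testing}\label{sec:hyp}

\subsection{An upper bound for all testing problems}

\begin{theorem}\label{thm:upper}
For every $\eps>0$, $\Adv(\eps)\le\Gamma(\eps)$.
\end{theorem}

More precisely, the proof shows that $\lceil\Gamma(\eps)n\rceil$ classical users achieve at most four times the error probability of $n$ quantum users, for every $n$.

\subsection{Tightness in the high privacy regime}

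\begin{theorem}\label{thm:high}
For every $\eps>0$,
\[
\Adv(\eps)\ge\frac{(\lambda-1)^2}{(\lambda^2+1)\,m^2}.
\]
\end{theorem}

The right side tends to $\pi$ as $\eps\to0$. The inputs in this example are nearly orthogonal vectors whose one-dimensional projections look Gaussian. A quantum state can depend linearly on the whole vector, whereas each output of a staircase mechanism reports a two-valued function of it. This accounts for a factor $\pi/2$. Moreover, \eqref{eq:qldp} only constrains differences between inputs, and orthogonal vectors have half the squared distance of antipodal ones. This accounts for a factor $2$.

\subsection{Tightness in the low privacy regime}

\begin{theorem}\label{thm:low}
If $\lambda\ge64$, then
\[
\Adv(\eps)\ge\frac{\lambda^2}{7680\,m^2}.
\]
\end{theorem}

The square has the following origin. The rows of a classical mechanism all lie between their pointwise minimum and $\lambda$ times that minimum. Matrices satisfying \eqref{eq:qldp} need not have such a common floor. In our construction each state is of order $\lambda$ times the typical level on one subspace, which amplifies the signal, and of order $1/\lambda$ times the typical level on another, which suppresses the noise. Privacy holds because the high subspace of every input is nearly orthogonal to the low subspace of every input.

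Combining the three theorems with \eqref{eq:asym}, and using $\Adv\ge1$ when $\lambda<64$, gives the result announced in the introduction.

\begin{corollary}
$\Adv(\eps)\to\pi$ as $\eps\to0$. There are absolute constants $c_1,c_2>0$ such that
\[
c_1\frac{e^{2\eps}}{1+\eps}\le\Adv(\eps)\le c_2\frac{e^{2\eps}}{1+\eps}\qquad\text{for all }\eps>0 .
\]
\end{corollary}

Since Theorem~\ref{thm:upper} is deduced from Theorem~\ref{thm:sim}, the factor $\Gamma$ in Theorem~\ref{thm:sim} is also asymptotically optimal as $\eps\to0$, and optimal up to an absolute constant for all $\eps$.

\section{Estimation and Composite Testing}\label{sec:est}

Theorem~\ref{thm:sim} transfers classical lower bounds to the quantum model. Consider any class of distributions on $\cX$ and any Euclidean parameter $\psi(P)$. Let $\mathcal R_{\rm q}(n)$ and $\mathcal R_{\rm c}(n)$ be the minimax mean squared errors with $n$ users, optimized over quantum and classical mechanisms. The mean squared error is the squared bias plus the trace of the covariance, so we obtain the following.

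\begin{corollary}
For all $n$ and $\eps$, \ $\mathcal R_{\rm c}(\lceil\Gamma(\eps)n\rceil)\le\mathcal R_{\rm q}(n)\le\mathcal R_{\rm c}(n)$.
\end{corollary}

A test between two arbitrary classes of distributions is the case $\psi(P)\in\{0,1\}$. Rounding $Z'$ at $1/2$ multiplies the error probability by at most four, and a constant number of repetitions removes this loss. For example, consider testing whether a distribution on $k$ symbols is uniform or $\alpha$-far from uniform in total variation. For $\eps\le1$, classical non-interactive protocols without shared randomness need $\Omega(k^{3/2}/(\alpha^2\eps^2))$ users \cite{ACT20}. Our simulator uses no shared randomness, and so the same bound holds for quantum mechanisms.

\begin{corollary}
For $\eps\le1$, uniformity testing with a quantum mechanism and error probability $1/3$ requires $\Omega(k^{3/2}/(\alpha^2\eps^2))$ users.
\end{corollary}

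\section{Discussion}\label{sec:disc}

We have found the order of the largest quantum advantage at all privacy levels, and its exact limit at high privacy. Three questions are not answered here.

\medskip\noindent\textbf{Intermediate privacy levels.}
We do not know the exact value of $\Adv(\eps)$ at a fixed $\eps$. At $\eps=1$ our bounds place it between $2.2$ and $20$. Our examples also use large alphabets and nearby hypotheses, and we have not tried to optimize their size or the constant in Theorem~\ref{thm:low}.

\medskip\noindent\textbf{Interaction.}
Both models in this paper are non-interactive. The example behind Theorem~\ref{thm:low} relies on the mechanism being fixed before anything is known about $P$. The largest advantage over interactive classical protocols may be smaller.

\medskip\noindent\textbf{General losses.}
Theorem~\ref{thm:sim} controls two moments of the measurement outcome. Reproducing its whole distribution with a constant overhead would extend the comparison to arbitrary loss functions.

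\section{Proofs of Theorem \ref{thm:sim} and Lemma \ref{lem:dual}}\label{sec:pfsim}

By \eqref{eq:qldp} the states $\rho_x$ have a common support. We restrict to it and assume that they are positive definite. For a positive definite state $\sigma$, equip the real vector space of Hermitian matrices with the inner product
\[
\langle A,B\rangle_\sigma=\tr(\sigma^{1/2}A\sigma^{1/2}B).
\]
Then $\|I\|_\sigma=1$ and $\langle A,I\rangle_\sigma=\tr\sigma A$. Let
\[
V_\sigma(A)=\min_{t\in\R}\|A-tI\|_\sigma^2=\|A-(\tr\sigma A)I\|_\sigma^2
\]
be the squared norm of the projection of $A$ on $I^\perp$. We use two elementary facts:
\begin{equation}\label{eq:facts}
\|A\|_\sigma^2\le\tr\sigma A^2,\qquad\qquad
\sigma\preceq\lambda\tau\ \Longrightarrow\ V_\sigma(A)\le\lambda V_\tau(A).
\end{equation}
The first is the inequality $\sqrt{\sigma_a\sigma_b}\le(\sigma_a+\sigma_b)/2$ in an eigenbasis of $\sigma$. For the second, operator monotonicity of the square root gives $\sigma^{1/2}\preceq\sqrt\lambda\,\tau^{1/2}$. The form $\tr(SAS'A)$ is increasing in each of the positive semidefinite matrices $S$ and $S'$. Hence $\|A-tI\|_\sigma^2\le\lambda\|A-tI\|_\tau^2$ for all $t$.

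The following single-user statement is proved in Section~\ref{sec:pfone}.

\begin{lemma}\label{lem:one}
There are a staircase mechanism $Q$ and Hermitian matrices $\hat\rho(T)$ of trace one such that, for every $P$ and every Hermitian $A$, a message $Y\sim QP$ satisfies
\[
\E\hat\rho(Y)=\rho_P\qquad\text{and}\qquad\Var\big(\tr A\hat\rho(Y)\big)\le\Gamma(\eps)\,V_{\rho_P}(A).
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:sim}}

Suppose first that $Z$ is real. Let $\Lambda(dz)$ be the measurement, let $M_0=\int z\,\Lambda(dz)$, and let $M$ be the average of $M_0$ over all permutations of the $n$ tensor factors. Define the symmetric kernel
\[
h(y_1,\dots,y_n)=\tr\big[M\,\hat\rho(y_1)\otimes\cdots\otimes\hat\rho(y_n)\big].
\]
Let $Z'$ be the average of $h$ over all $n$-subsets of the $N$ messages; note that $N\ge n$ by \eqref{eq:asym}. Fix $P$ and write $\tau=\rho_P$. By independence, $\E Z'=\tr M\tau^{\otimes n}=\E Z$.

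We have $\int z^2\Lambda(dz)-M_0^2=\int(zI-M_0)\Lambda(dz)(zI-M_0)\succeq0$. The function $V_{\tau^{\otimes n}}$ is convex and invariant under permutations. Together with \eqref{eq:facts}, this gives
\begin{equation}\label{eq:VM}
V_{\tau^{\otimes n}}(M)\le V_{\tau^{\otimes n}}(M_0)\le\Var Z .
\end{equation}

The Hermitian matrices on $n$ factors, with $\langle\cdot,\cdot\rangle_{\tau^{\otimes n}}$, form the $n$-th tensor power of the Hermitian matrices on one factor, with $\langle\cdot,\cdot\rangle_\tau$. So there is an orthogonal decomposition
\[
M=\sum_{S\subseteq[n]}M_S\otimes I_{[n]\setminus S},\qquad M_S\in(I^\perp)^{\otimes S}.
\]
By symmetry, $\|M_S\|^2=a_{|S|}$ depends only on $|S|$, and $V_{\tau^{\otimes n}}(M)=\sum_{j\ge1}\binom nja_j$.

Let $L$ send $A$ to the function $y\mapsto\tr A\hat\rho(y)$ in $L^2(QP)$. By Lemma~\ref{lem:one}, $LI=1$, and $L$ maps $I^\perp$ into the mean-zero functions with operator norm at most $\sqrt\Gamma$. Therefore $h=\sum_SL^{\otimes S}M_S$ is the Hoeffding decomposition of $h$. Each of its terms of order $j$ has second moment $\zeta_j\le\Gamma^ja_j$, because operator norms between Hilbert spaces multiply under tensor products. The variance formula for U-statistics \cite{Hoe48} and the bound $\binom nj/\binom Nj\le(n/N)^j$ yield
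\[
\Var Z'=\sum_{j=1}^n\frac{\binom nj^2}{\binom Nj}\,\zeta_j
\le\sum_{j=1}^n\Big(\frac{\Gamma n}{N}\Big)^j\binom nja_j
\le V_{\tau^{\otimes n}}(M).
\]
With \eqref{eq:VM}, this proves the theorem for real $Z$.

For vector-valued $Z$, apply the construction to each coordinate. It is linear in $Z$, so $\Var\langle w,Z'\rangle\le\Var\langle w,Z\rangle$ for every $w$. \qed

\subsection{Proof of Lemma \ref{lem:one}}\label{sec:pfone}

\emph{Embedding the inputs.}
Let $\sigma$ be any mixture of the states, and put $B_x=\sigma^{-1/2}\rho_x\sigma^{-1/2}$. Then $\tr A\rho_x=\langle A,B_x\rangle_\sigma$, and in particular $B_x-I\in I^\perp$. By \eqref{eq:qldp} the spectrum of $B_x$ lies in $[1/\lambda,\lambda]$, so $(\lambda I-B_x)(B_x-I/\lambda)\succeq0$. Taking the trace against $\sigma$ and using \eqref{eq:facts},
\begin{equation}\label{eq:radius}
\|B_x-I\|_\sigma^2\le\tr\sigma B_x^2-1\le\frac{(\lambda-1)^2}{\lambda}.
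\end{equation}
For $\sigma=\rho_P$, this and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:between}
\big(\tr A(\rho_x-\rho_P)\big)^2\le\frac{(\lambda-1)^2}{\lambda}\,V_{\rho_P}(A).
\end{equation}

From now on fix $\sigma=\rho_{x_0}$ for some $x_0\in\cX$. For all $x,x'$,
\[
B_x-B_{x'}\preceq(1-1/\lambda)B_x\preceq(\lambda-1)I .
\]
Exchanging $x$ and $x'$ and using \eqref{eq:facts} shows that $\|B_x-B_{x'}\|_\sigma\le\lambda-1$. By Jung's theorem, a Euclidean set of diameter $D$ lies in a ball of radius $D/\sqrt2$. Taking the better of this ball and the one in \eqref{eq:radius}, we find $B_*\in I^\perp$ such that
\[
\|B_x-I-B_*\|_\sigma\le R:=\frac{\lambda-1}{\sqrt{\max\{\lambda,2\}}}\qquad\text{for all }x .
\]
Extend $(B_x-I-B_*)/R$ by one coordinate to a unit vector $u_x$ in the Euclidean space $I^\perp\oplus\R$.

\medskip\noindent\emph{Randomizing.}
Given $x$, draw a vector $g$ in this space whose density with respect to the standard Gaussian measure is
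\begin{equation}\label{eq:cap}
\frac{1+(\lambda-1)\ind\{\langle g,u_x\rangle\ge m\}}{z_0},\qquad z_0=1+(\lambda-1)\Prob(\xi\ge m).
\end{equation}
Equation \eqref{eq:m} says that $mz_0=(\lambda-1)\varphi(m)$. Since $\E[\xi\ind\{\xi\ge m\}]=\varphi(m)$ and $\E[\xi^2\ind\{\xi\ge m\}]=\Prob(\xi\ge m)+m\varphi(m)$, the component $\langle g,u_x\rangle$ has mean $m$ and second moment $1+m^2$. The orthogonal component is an independent standard Gaussian. Thus, given $x$, the vector $g$ has mean $mu_x$ and identity covariance.

Let $g'$ be the projection of $g$ on $I^\perp$, and set
\[
\tilde\rho(g)=\sigma^{1/2}\Big(I+B_*+\frac Rm\,g'\Big)\sigma^{1/2}.
\]
This matrix has trace one, and its mean given $x$ is $\rho_x$. Since $\sigma\preceq\lambda\rho_P$, \eqref{eq:facts} gives
\[
\Var\big(\tr A\tilde\rho(g)\,\big|\,x\big)=\frac{R^2}{m^2}V_\sigma(A)\le\frac{\lambda R^2}{m^2}V_{\rho_P}(A).
\]
Now let $x\sim P$. By the law of total variance and \eqref{eq:between},
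\[
\Var\big(\tr A\tilde\rho(g)\big)\le\Big(\frac{\lambda R^2}{m^2}+\frac{(\lambda-1)^2}{\lambda}\Big)V_{\rho_P}(A)=\Gamma(\eps)V_{\rho_P}(A).
\]

\noindent\emph{Passing to a staircase.}
The user releases only $Y=\{x':\langle g,u_{x'}\rangle\ge m\}$. By \eqref{eq:cap}, $Q(T|x)=\theta_Ts_T(x)$, where $z_0\theta_T$ is the standard Gaussian measure of the cell $\{g:Y=T\}$. The density \eqref{eq:cap} is constant on each cell, so the law of $g$ given $Y$ does not depend on $x$. We may therefore define $\hat\rho(T)=\E[\tilde\rho(g)\,|\,Y=T]$ without knowing $P$. Conditioning preserves the mean and does not increase the variance. \qed

\subsection{Proof of Lemma \ref{lem:dual}}

(a) Dividing $Q_y$ by its smallest entry gives a point of the cube $[1,\lambda]^\cX$, whose vertices are the patterns $s_T$. Hence $Q_y=\sum_Tc_Tf_T$ with $c_T\ge0$ and $\sum_Tc_T=\E_UQ_y$. Sublinearity gives $\mu(Q_y)\le J\,\E_UQ_y$. Now sum over $y$.

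(b) For a unit vector $w$, \eqref{eq:gausslike} and \eqref{eq:m} give
\[
\E_U\big[s_T(\langle w,F\rangle-m)\big]\le-m+(\lambda-1)\E_U(\langle w,F\rangle-m)_+\le(\lambda-1)\eta .
\]
Divide by $\E_Us_T\ge1$ and maximize over $w$. \qed

\section{Proofs for Hypothesis Testing}\label{sec:pfhyp}

Both constructions use the following bounds on the Chernoff information. For a signed measure $\nu$ and a function $q$ on $\cX$, write $\nu(q)=\sum_x\nu(x)q(x)$ and $\rho_\nu=\sum_x\nu(x)\rho_x$.

\begin{lemma}\label{lem:local}
Let $P_\pm=P\pm\nu$ be distributions on $\cX$.
\begin{itemize}
\item[(a)] If $|\nu|\le bP$ pointwise with $b<1$, then every classical mechanism satisfies
\[
C(QP_+,QP_-)\le\frac1{2(1-b)}\sum_y\frac{\nu(Q_y)^2}{P(Q_y)} .
\]
\item[(b)] For a quantum mechanism $\rho$ and a projection $\Lambda$ with $p=\tr\Lambda\rho_P\in(0,1)$,
\[
C(\rho_{P_+},\rho_{P_-})\ge\frac{(\tr\Lambda\rho_\nu)^2}{2p(1-p)} .
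\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $y\sim QP$ and $z=\nu(Q_y)/P(Q_y)$, so that $\E z=0$ and $|z|\le b$. By Jensen's inequality,
\[
-\log\E\big[(1+z)^s(1-z)^{1-s}\big]\le-s\,\E\log(1+z)-(1-s)\,\E\log(1-z).
\]
The claim follows from $-\log(1\pm z)\le\mp z+z^2/(2(1-b))$.

(b) Put $\Delta=\tr\Lambda\rho_\nu$. The quantity $\tr\rho_{P_+}^{1/2}\rho_{P_-}^{1/2}$ is at most the fidelity $\|\rho_{P_+}^{1/2}\rho_{P_-}^{1/2}\|_1$, which does not decrease under the measurement $\{\Lambda,I-\Lambda\}$. So it is at most
\[
\sqrt{p^2-\Delta^2}+\sqrt{(1-p)^2-\Delta^2}\le1-\frac{\Delta^2}{2p(1-p)} .
\]
Take $s=1/2$ in the definition of $C$.
\end{proof}

Each function $q\mapsto\nu(q)^2/P(q)$ is sublinear on positive functions. Sums of such functions are therefore admissible in Lemma~\ref{lem:dual}(a).

\subsection{Proof of Theorem \ref{thm:upper}}

Fix a quantum mechanism and a test for $n$ users. Let $Z$ be the standard basis vector $e_j\in\R^K$ when the test outputs $j$. If the error probability under $P_i$ is $p_i$, then $\E_{P_i}|Z-e_i|^2=2p_i$. Theorem~\ref{thm:sim} gives $\E_{P_i}|Z'-e_i|^2\le2p_i$ with $N=\lceil\Gamma n\rceil$ users. Output the basis vector nearest to $Z'$. An error forces $|Z'-e_i|^2\ge1/2$, which has probability at most $4p_i$. Hence $\mathrm{err}_{\lceil\Gamma n\rceil}(Q)\le4\,\mathrm{err}_n(\rho)$ for all $n$, and $\cE(\rho)\le\Gamma\cE(Q)$. \qed

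\subsection{Proof of Theorem \ref{thm:high}}

We first choose the alphabet.

\begin{lemma}\label{lem:points}
For every $\eta>0$ and all large $d$ there is a finite set $\cX\subset\R^d$ with the following properties, where $U$ is uniform on $\cX$.
\begin{itemize}
\item[(i)] $\E_Ux=0$ and $\E_Uxx^{\mathsf T}=I$.
\item[(ii)] $\big|\langle x,x'\rangle/d-\ind\{x=x'\}\big|\le\eta$ for all $x,x'\in\cX$.
\item[(iii)] The function $F(x)=x$ satisfies \eqref{eq:gausslike}.
\end{itemize}
\end{lemma}

\begin{proof}
Draw $k=d^3$ independent standard Gaussian vectors $g_i$, with empirical mean $\bar g$ and empirical covariance $\Sigma$. We have $\E|\bar g|^2=d/k$ and $\E\|k^{-1}\sum_ig_ig_i^{\mathsf T}-I\|_{\rm F}^2=(d^2+d)/k$. So $|\bar g|$ and $\|\Sigma-I\|$ tend to zero in probability. Bernstein's inequality and a union bound show the same for $\max_{i,j}|\langle g_i,g_j\rangle/d-\ind\{i=j\}|$. The function $t\mapsto(t-m)_+$ is $1$-Lipschitz and vanishes at zero. Symmetrization and contraction \cite{LT91} therefore give
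\[
\E\sup_{|w|=1}\Big|\frac1k\sum_i(\langle w,g_i\rangle-m)_+-\E(\xi-m)_+\Big|\le4\sqrt{d/k}\to0 .
\]
Choose samples for which all these errors are $o(1)$, and let $x_i=\Sigma^{-1/2}(g_i-\bar g)$. Then (i) holds exactly. The replacement changes each $\langle g_i,g_j\rangle/d$ by $o(1)$. It changes $\langle w,g_i\rangle$ by $o(1)$ in empirical mean square, uniformly over unit $w$. Thus (ii) and (iii) hold for large $d$.
\end{proof}

The hypotheses are $P_j(x)=(1+\delta x_j)U(x)$ for $j=1,\dots,d$, where $x_j$ is the $j$-th coordinate of $x$ and $\delta>0$ is small.

\medskip\noindent\emph{The quantum exponent.}
Take pairwise anticommuting Hermitian unitary matrices $\gamma_1,\dots,\gamma_d$ of some size $D$, and write $\gamma(v)=\sum_jv_j\gamma_j$. Then $\gamma(v)^2=|v|^2I$, $\tr\gamma(v)=0$ and $\tr\gamma(v)\gamma(v')=D\langle v,v'\rangle$. Define
\[
\rho_x=\frac1D\Big(I+\frac a{\sqrt d}\,\gamma(x)\Big),\qquad
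a=\frac{\lambda-1}{\sqrt{\lambda^2+1+\eta(\lambda+1)^2}} .
\]
By (ii), $a|x|\le\sqrt d$, so $\rho_x$ is a state. Also by (ii), $a|\lambda x'-x|\le(\lambda-1)\sqrt d$, so
\[
D(\lambda\rho_{x'}-\rho_x)=(\lambda-1)I+\frac a{\sqrt d}\,\gamma(\lambda x'-x)\succeq0 .
\]
By (i), $\rho_{P_j}=(I+a\delta\gamma_j/\sqrt d)/D$. Apply Lemma~\ref{lem:local}(b) to the pair $P_i,P_j$ with the projection $\Lambda=\frac12\big(I+(\gamma_i-\gamma_j)/\sqrt2\big)$. Here $p=1/2$ and $\tr\Lambda\rho_\nu=a\delta/\sqrt{8d}$. By \eqref{eq:li},
\[
\cE_{\rm q}\ge\frac{a^2\delta^2}{4d}.
\]

\noindent\emph{The classical exponent.}
The midpoint of $P_i$ and $P_j$ is $(1+O(\delta))U$ pointwise. Lemma~\ref{lem:local}(a) gives, uniformly in $Q$,
\[
C(QP_i,QP_j)\le(1+O(\delta))\frac{\delta^2}8\sum_y\frac{\big(\E_U[Q_y\,(x_i-x_j)]\big)^2}{\E_UQ_y}.
\]
The minimum over pairs is at most the average. For $z\in\R^d$, the average of $(z_i-z_j)^2$ over $i\ne j$ is at most $2|z|^2/(d-1)$. Apply Lemma~\ref{lem:dual}(a) to $\mu(q)=|\E_U[qx]|^2/\E_Uq$. By (iii) and Lemma~\ref{lem:dual}(b) we may take $J=(m+\lambda\eta)^2$, and so
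\[
\cE_{\rm c}\le(1+O(\delta))\frac{\delta^2(m+\lambda\eta)^2}{4(d-1)}.
\]
Let $\delta\to0$, then $d\to\infty$, and then $\eta\to0$. \qed

\subsection{Proof of Theorem \ref{thm:low}}

Fix $\lambda\ge64$. Let $d=2^j-1$ with $j\to\infty$, and set
\[
\kappa=8/\lambda,\qquad r=\lceil16d/\lambda\rceil,\qquad\ell=\lceil324\lambda^3\rceil .
\]
Constants in the asymptotic notation may depend on $\lambda$. We use three standard results.
\begin{itemize}
\item[(F1)] A polynomial $X$ of degree at most two in independent uniform signs satisfies $\|X\|_p\le(p-1)\|X\|_2$ for $p\ge2$ \cite{OD14}.
\item[(F2)] If $G$ is a $d\times r$ matrix of independent uniform signs and $d/r\to y\in(0,\infty)$, then $\|GG^{\mathsf T}/r\|\to(1+\sqrt y)^2$ in probability \cite{YBK88}.
\item[(F3)] There are unit vectors $u_h\in\{\pm d^{-1/2}\}^d$, indexed by a set $H$ of size $(d+1)^4$, with two properties. For uniform $h$, the signs of any eight coordinates are independent and uniform. For $h\ne h'$, $|\langle u_h,u_{h'}\rangle|=O(d^{-1/2})$.
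\end{itemize}
For (F3), take the signs $(-1)^{\mathrm{Tr}(h_1t+h_2t^3+h_3t^5+h_4t^7)}$, with $h\in\mathbb F_{2^j}^4$ and $t\in\mathbb F_{2^j}\setminus\{0\}$. The two properties are the BCH bound and the Carlitz--Uchiyama bound \cite{MS77}.

\medskip\noindent\textbf{Step 1: the testing problem.}
An input is a pair $x=(G,S)$, with $G\in\{\pm1\}^{d\times r}$ and $S=(S_1,\dots,S_\ell)\in H^\ell$. Let $U$ be uniform on the inputs. The matrix $W=GG^{\mathsf T}/r$ has unit diagonal. Define
\[
F_{ab}=\sqrt r\,W_{ab}\quad(a<b),\qquad
v_h=\sqrt r\;u_h^{\mathsf T}(W-I)u_h=2\sum_{a<b}u_h(a)u_h(b)F_{ab}.
\]
Under $U$ the functions $F_{ab}$ have mean zero and are orthonormal. Hence $\E_Uv_h=0$ and $\E_Uv_h^2=2-2/d$, and $\E_Uv_h^4=O(1)$ by (F1).

Let $U_h$ be the law of a sample from $U$ after one uniformly chosen entry of $S$ is overwritten with $h$. The $2|H|$ hypotheses are
\[
P_{h,\pm}=P_h\pm\kappa\delta\,v_hU,\qquad\text{where}\quad P_h=(1-\kappa)U_h+\kappa U .
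\]
For each fixed $d$ we will let $\delta\to0$. Note that $|\kappa\delta v_hU|\le\delta\|v_h\|_\infty P_h$.

\medskip\noindent\textbf{Step 2: the quantum mechanism.}
Call $G$ \emph{good} if
\begin{equation}\label{eq:good}
\|W\|\le\lambda/4\qquad\text{and}\qquad|u_h^{\mathsf T}(W-I)u_{h'}|\le d^{-1/3}\quad\text{for all }h,h'\in H .
\end{equation}
This has probability $1-o(1)$. The first condition follows from (F2), since $(1+\sqrt\lambda/4)^2<\lambda/4$. For the second, $u_h^{\mathsf T}(W-I)u_{h'}$ is a quadratic polynomial with mean zero and variance at most $2/r$. By (F1) with $p=60$, its absolute value exceeds $d^{-1/3}$ with probability $O(d^{-10})$, and there are $O(d^8)$ pairs.

Put $\widetilde W=W$ if $G$ is good and $\widetilde W=I$ otherwise. Then $\widetilde W$ is always positive semidefinite, has trace $d$ and satisfies \eqref{eq:good}. For large $d$, by (F3), the Gram matrix of any $2\ell$ or fewer distinct vectors $u_h$ has all its eigenvalues at least $1/2$. Expanding in these vectors gives
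\begin{equation}\label{eq:rip}
|w^{\mathsf T}(\widetilde W-I)w'|\le4\ell d^{-1/3}\,|w|\,|w'|
\end{equation}
whenever $w$ and $w'$ lie in a common subspace spanned by at most $2\ell$ of the $u_h$. We take $d$ so large that $4\ell d^{-1/3}\le1$.

Let $\Pi_S$ be the orthogonal projection on the span of $u_{S_1},\dots,u_{S_\ell}$, and let $\Pi_S^\perp=I-\Pi_S$. Define
\[
A_x=\kappa I+\Pi_S^\perp(I+\widetilde W)\Pi_S^\perp,\qquad
\rho_x=\frac1{4d}\begin{pmatrix}A_x&0\\0&4d-\tr A_x\end{pmatrix}.
\]
Since $\tr A_x\le(\kappa+2)d\le3d$, the scalar block $4d-\tr A_x$ lies in $[d,4d]$. So $\rho_x$ is a state, and the scalar blocks satisfy \eqref{eq:qldp}.

It remains to show that $A_{x'}\preceq\lambda A_x$ for $x=(G,S)$ and $x'=(G',S')$. Let $w$ be a unit vector in the range of $\Pi_S$. The vector $\Pi_{S'}^\perp w$ has norm at most one and lies in the span of at most $2\ell$ of the $u_h$. By \eqref{eq:rip},
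\begin{equation}\label{eq:four}
w^{\mathsf T}A_{x'}w\le\kappa+3\le4 .
\end{equation}
We also have $\|A_{x'}\|\le\kappa+1+\lambda/4\le\lambda/2$. Every positive semidefinite $A$ and every projection $\Pi$ satisfy $A\preceq2\Pi A\Pi+2\Pi^\perp A\Pi^\perp$, because the difference is $(\Pi-\Pi^\perp)A(\Pi-\Pi^\perp)$. Therefore
\[
A_{x'}\preceq8\,\Pi_S+\lambda\Pi_S^\perp\preceq\lambda(\kappa I+\Pi_S^\perp)\preceq\lambda A_x .
\]

\medskip\noindent\textbf{Step 3: the quantum exponent.}
Fix $h$ and measure the projection $\Lambda$ on $(u_h,0)$. On input $x$ it accepts with probability $\alpha(x)/(4d)$, where $\alpha(x)=u_h^{\mathsf T}A_xu_h$. If $h$ occurs in $S$, then $\alpha=\kappa$. In all cases $\alpha\le4$, by \eqref{eq:four}. Hence
\begin{equation}\label{eq:noise}
\E_{P_h}\alpha\le5\kappa .
\end{equation}

If $h$ does not occur in $S$, then (F3) and the bound on the Gram matrix give $|\Pi_Su_h|=O(d^{-1/2})$. Writing $w=\Pi_S^\perp u_h$ and applying \eqref{eq:rip} to the terms that involve $\Pi_Su_h$,
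\[
\alpha=\kappa+2|w|^2+w^{\mathsf T}(\widetilde W-I)w
=\kappa+2|w|^2+\frac{v_h\ind\{G\text{ good}\}}{\sqrt r}+O(d^{-5/6}).
\]
Under $U$, terms that depend only on $S$ are uncorrelated with $v_h$. Moreover, $h$ occurs in $S$ with probability at most $\ell/|H|=o(1)$, and the fourth moment bound gives $\E_U[v_h^2\ind\{G\text{ good}\}]=2-o(1)$. Since $r=\Theta(d)$, we obtain
\begin{equation}\label{eq:signal}
\E_U[v_h\alpha]=\frac{2+o(1)}{\sqrt r},
\end{equation}
uniformly in $h$. By Lemma~\ref{lem:local}(b), \eqref{eq:noise} and \eqref{eq:signal},
\begin{equation}\label{eq:qexp}
C(\rho_{P_{h,+}},\rho_{P_{h,-}})\ge\Big(\frac{\kappa\delta\,(2+o(1))}{4d\sqrt r}\Big)^2\frac{4d}{10\kappa}
=(1+o(1))\,\frac{\kappa^2\delta^2}{d^2}\cdot\frac{\lambda^2}{1280}.
\end{equation}

Now let $h'\ne h$. Under $P_{h'}$, the index $h$ is absent from $S$ with probability $1-o(1)$, and in that case $\alpha\ge|w|^2=1-o(1)$. Under $P_h$, the mean of $\alpha$ is at most $5\kappa\le5/8$. By Lemma~\ref{lem:local}(b), the Chernoff information between hypotheses with different indices therefore stays bounded away from zero as $\delta\to0$ with $d$ fixed and large. So by \eqref{eq:li}, the right side of \eqref{eq:qexp} is a lower bound on $\cE_{\rm q}$ for all small $\delta$.

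\medskip\noindent\textbf{Step 4: the classical exponent.}
Let $\avg_h$ denote the average over $H$, and define the sublinear function
\[
\mu(q)=\avg_h\frac{(\E_U[qv_h])^2}{\E_{P_h}q}.
\]
By \eqref{eq:li} and Lemma~\ref{lem:local}(a), every classical mechanism satisfies
\begin{equation}\label{eq:cexp}
\cE(Q)\le\avg_hC(QP_{h,+},QP_{h,-})\le\frac{\kappa^2\delta^2}{2(1-b)}\sum_y\mu(Q_y),
\qquad b=\delta\max_h\|v_h\|_\infty .
\end{equation}
By Lemma~\ref{lem:dual}(a), it suffices to bound $\mu(f)$ for $f=f_T$. Such an $f$ has $\E_Uf=1$ and $1/\lambda\le f\le\lambda$.

We start with the numerators. For a unit vector $(w_{ab})_{a<b}$, the variable $\langle w,F\rangle$ is $r^{-1/2}$ times a sum of $r$ independent identically distributed terms, one for each column of $G$. Each term has mean zero, variance one and, by (F1), third absolute moment at most $8$. The Berry--Esseen bound for $1$-Lipschitz test functions \cite{CGS11} gives \eqref{eq:gausslike} with $\eta=O(r^{-1/2})$. By Lemma~\ref{lem:dual}(b), the vector $\beta=\E_U[fF]$ satisfies $|\beta|\le m+o(1)$, uniformly in $T$. Put
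\[
c_h=\E_U[fv_h]=2\sum_{a<b}u_h(a)u_h(b)\beta_{ab}.
\]
By (F3), the first four moments of $c_h$ for uniform $h$ are the same as if all the signs were independent. Using (F1) with $p=4$,
\begin{equation}\label{eq:moments}
\avg_hc_h^2=\frac{4|\beta|^2}{d^2},\qquad\big(\avg_hc_h^4\big)^{1/2}\le9\avg_hc_h^2 .
\end{equation}

Next we bound the denominators. We have $\E_{U_h}f=\ell^{-1}\sum_i\E_U[f\,|\,S_i=h]$. The functions $\E_U[f\,|\,S_i]-1$ are projections of $f-1$ on mutually orthogonal subspaces. By convexity and Bessel's inequality,
\[
\avg_h(\E_{U_h}f-1)^2\le\frac1\ell\sum_{i=1}^\ell\Var_U\big(\E_U[f\,|\,S_i]\big)\le\frac{\Var_Uf}{\ell}\le\frac\lambda\ell .
\]
So the set $H_0=\{h:\E_{U_h}f<1/2\}$ contains at most a fraction $4\lambda/\ell\le(9\lambda)^{-2}$ of $H$. Outside $H_0$ we have $\E_{P_h}f\ge1/2$, and on $H_0$ we still have $\E_{P_h}f\ge1/\lambda$. The Cauchy--Schwarz inequality and \eqref{eq:moments} now give
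\[
\mu(f)\le2\avg_hc_h^2+\lambda\cdot\frac1{9\lambda}\big(\avg_hc_h^4\big)^{1/2}
\le3\avg_hc_h^2\le\frac{12\,(m+o(1))^2}{d^2}.
\]
Substituting in \eqref{eq:cexp},
\[
\cE_{\rm c}\le\frac{\kappa^2\delta^2}{d^2}\cdot\frac{6\,(m+o(1))^2}{1-b}.
\]
Divide \eqref{eq:qexp} by this bound, let $\delta\to0$, and then let $d\to\infty$. This gives $\Adv(\eps)\ge\lambda^2/(7680\,m^2)$. \qed

\end{document}
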